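\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\cf}{\mathsf{N}}
\newcommand{\pf}{\mathbf{p}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ov}{\overline}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\ipd}[2]{\langle{#1},{#2}\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{Approximate Zero Modes for the Pauli Operator from Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the Dirichlet Pauli operator with magnetic potential $tA$ on a bounded open set $\Omega\subset\R^2$.
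Suppose the field $B=\Curl A$ lies in $L\log L(\Omega)$ and is H\"older continuous on an open subset of full measure.
Elton proved that, for $c,C>0$ and $0<\sigma<1$, the number of eigenvalues not exceeding $Ce^{-ct^\sigma}$ is
\[
\frac{t}{2\pi}\int_\Omega\abs{B(x)}\,dx+o(t)
\]
as $t\to+\infty$. We give a short proof. The main part, the lower bound, follows from the maximum principle and the growth of a polynomial between two concentric discs.
The argument needs continuity rather than H\"older continuity, and allows thresholds of size $e^{-o(t)}$.
\end{abstract}

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^2$ and a potential $A\in L^2_\loc(\Omega,\R^2)$ whose field $B=\Curl A=\nabla_1A_2-\nabla_2A_1$ is locally integrable.
Write $P_{A,l}=-i\nabla_l-A_l$ for $l=1,2$ and $P_{A,\pm}=P_{A,1}\pm iP_{A,2}$.
The operators $P_{A,\pm}$ are formal adjoints of each other, so the form
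\begin{equation}
\label{form:eq}
\pf_{\Omega,A}(u)=\norm{P_{A,+}u_+}^2+\norm{P_{A,-}u_-}^2,
\quad u=(u_+,u_-)\in C^\infty_0(\Omega,\C^2),
\end{equation}
is closable. Its closure, denoted by the same symbol, defines the Dirichlet Pauli operator $\mathcal P_{\Omega,A}$.
Let $\cf_{\Omega,A}(\lambda)$ be the rank of the spectral projection of $\mathcal P_{\Omega,A}$ for $(-\infty,\lambda]$.
When $B\in L\log L(\Omega)$, that is $\int_\Omega\abs{B}\log(2+\abs{B})<\infty$, this rank is always finite (see Proposition \ref{apriori:prop}), so $\cf_{\Omega,A}$ is the usual eigenvalue counting function.

We study $\cf_{\Omega,tA}(\lambda(t))$ as $t\to+\infty$ for small thresholds $\lambda(t)$. The leading term is expressed through the flux
\[
\Phi_\Omega(\abs{B})=\frac1{2\pi}\int_\Omega\abs{B(x)}\,dx.
\]
Throughout, $\Omega_0$ is an open subset of $\Omega$ with $\abs{\Omega\setminus\Omega_0}=0$.
Our purpose is to give an elementary proof of the following.

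\begin{thm}
\label{lower:thm}
Suppose $B$ is continuous on $\Omega_0$. If $e^{ct}\lambda(t)\to+\infty$ for every $c>0$ then
\[
\liminf_{t\to\infty}\frac1t\,\cf_{\Omega,tA}(\lambda(t))\,\ge\,\Phi_\Omega(\abs{B}).
\]
\end{thm}

This contains the main result of Elton's paper \cite[Theorem 1.2]{El}, which has the same conclusion under the stronger hypotheses $B\in L\log L(\Omega)\cap C^\alpha(\Omega_0)$ with $\alpha>0$, and $\lambda(t)\ge Ce^{-ct^\sigma}$ with $c,C>0$ and $\sigma\in(0,1)$.

Two ingredients of our proof are taken from \cite{El}. One is the reduction to discs by Vitali's covering theorem.
The other is the use of cut-off Aharonov--Casher states \cite{AC}, namely test functions $\chi fe^{-t\phi}$ where $f$ is holomorphic and $\phi$ solves $\Delta\phi=B$ with zero boundary values.
Elton goes on to capture the whole flux through each disc. To do so he uses a cut-off which depends on $t$, a differential inequality for weighted circular means, and the spectral analysis of a first order operator on the Hardy space; the last of these rests on Fourier estimates for $C^{2,\alpha}$ diffeomorphisms of the circle.
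Our observation is that it suffices to capture the flux of the constant field $\min\abs{B}$ on each disc, since the loss disappears when the discs are small.
For this one can fix $\chi$ and let $f$ range over all polynomials up to a given degree. All three steps are then replaced by the elementary inequalities \eqref{maxpr:eq} and \eqref{growth:eq} below.

For smooth data on compact manifolds, counts on the exponential scale are already known.
Berman \cite[Proposition 3.1]{Be} showed that all but an arbitrarily small proportion of the low-lying eigenvalues of the $\ov\partial$-Laplacian on sections of high powers of a line bundle are exponentially small, by refining the argument behind his local holomorphic Morse inequalities.
Hitrik, Sj\"ostrand and Vogel \cite{HSV} obtained Weyl laws at a fixed exponential rate on Riemann surfaces, using Bergman kernel asymptotics and a double obstacle problem.
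On planar domains cut-off Aharonov--Casher states also lead to precise asymptotics for individual eigenvalues; see \cite{HP} and \cite{BLRS}.
None of these results is used here.

\medskip

The asymptotic formula in the abstract also requires an upper bound. In \cite{El} this is a special case of a general Weyl law. We include a direct proof, so that the whole formula is established independently of that paper.

\begin{thm}
\label{upper:thm}
Suppose $B\in L\log L(\Omega)$ is continuous on $\Omega_0$. If $\lambda(t)=o(t)$ then
\[
\limsup_{t\to\infty}\frac1t\,\cf_{\Omega,tA}(\lambda(t))\,\le\,\Phi_\Omega(\abs{B}).
\]
\end{thm}

\begin{rem}
There is no $c>0$ for which Theorem \ref{lower:thm} holds with $\lambda(t)=e^{-ct}$ for all fields.
Indeed, for a constant field $b>0$ on the unit disc the lowest eigenvalue is $e^{-bt/2+o(t)}$ (see \cite{HP}), and we may take $b<2c$.
\end{rem}

Section \ref{prelim:sec} recalls the variational principle and the choice of gauge.
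Theorem \ref{lower:thm} is proved in Section \ref{AZM:sec}.
Section \ref{upper:sec} is needed only for Theorem \ref{upper:thm}.

\subsection*{Notation}

We identify $\R^2$ with $\C$ and put $\ov\partial=(\nabla_1+i\nabla_2)/2$ and $\disc_R=\{z:\abs{z}<R\}$.
Norms and inner products without subscripts are those of $L^2$.
Assuming $B$ is continuous on $\Omega_0$, we set
\[
G=\{x\in\Omega_0:B(x)\neq0\}.
\]
This set is open, and $B=0$ almost everywhere on $\Omega\setminus G$.

\section{Preliminaries}
\label{prelim:sec}

By the variational principle, $\cf_{\Omega,A}(\lambda)$ is the supremum of the dimensions of subspaces of $\Dom(\pf_{\Omega,A})$ on which $\pf_{\Omega,A}(u)\le\lambda\norm{u}^2$.
If $D_1,\dots,D_m$ are disjoint open subsets of $\Omega$, extension by zero therefore gives
\begin{equation}
\label{bracket:eq}
\cf_{\Omega,A}(\lambda)\ge\sum_{j=1}^m\cf_{D_j,A}(\lambda).
\end{equation}

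Now let $D$ be an open disc with $\ov D\subset G$. Then $B$ is bounded and of one sign on $D$.
The map $(u_+,u_-)\mapsto(\ov{u_-},\ov{u_+})$ interchanges $\pf_{D,tA}$ and $\pf_{D,-tA}$, so when estimating $\cf_{D,tA}$ we may assume that $B>0$ on $D$.
The logarithmic potential
\begin{equation}
\label{logpot:eq}
\phi_D(z)=\frac1{2\pi}\int_DB(x)\log\abs{z-x}\,dx
\end{equation}
belongs to $C^1(\R^2)$ (see \cite[Lemma 4.1]{GT}), and its distributional Laplacian is $B1_D$.
We will use the following standard form of gauge invariance.

\begin{lem}
\label{gauge:lem}
Suppose $\phi\in C^1(D,\R)$ satisfies $\Delta\phi=B$ on $D$ as distributions, and set $A'=(-\nabla_2\phi,\nabla_1\phi)$.
Then $\cf_{D,tA}=\cf_{D,tA'}$ and
\begin{equation}
\label{AC:eq}
P_{tA',+}(ve^{-t\phi})=-2i\,(\ov\partial v)\,e^{-t\phi}.
\end{equation}
\end{lem}

\begin{proof}
As $\Curl(A-A')=0$ on a disc, the Poincar\'e lemma gives a real $\psi\in W^{1,2}_\loc(D)$ with $A=A'+\nabla\psi$ (see \cite[Lemma 1.1]{Le}).
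Let $\mathcal C$ be the space of bounded, compactly supported functions in $W^{1,2}(D,\C^2)$.
Mollification and dominated convergence show that $\mathcal C$ lies in the domains of $\pf_{D,tA}$ and $\pf_{D,tA'}$, with \eqref{form:eq} remaining valid; thus $\mathcal C$ is a core for both forms.
Multiplication by $e^{it\psi}$ is unitary, maps $\mathcal C$ onto itself, and carries the second form to the first.
Finally, $A'_1+iA'_2=2i\,\ov\partial\phi$, so $P_{tA',+}=-2i(\ov\partial+t\,\ov\partial\phi)$, which is \eqref{AC:eq}.
\end{proof}

\section{Approximate Zero Modes}
\label{AZM:sec}

\subsection{Reduction to the disc}

We first state the estimate needed on a single disc and deduce Theorem \ref{lower:thm} from it.

\begin{prop}
\label{disc:prop}
Let $D$ be an open disc of radius $R$ with $\ov D\subset G$, let $b=\min_{\ov D}\abs{B}$, and let $0<r<R$.
Then there are constants $c,C>0$ such that
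\[
\cf_{D,tA}(Ce^{-ct})\ge\tfrac12\,tbr^2,\quad t>0.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{lower:thm}]
We may assume $G\neq\emptyset$. Fix $\theta\in(0,1)$ and consider the closed discs in $G$ on which $\min\abs{B}\ge\theta\max\abs{B}$.
By continuity every point of $G$ is the centre of arbitrarily small discs of this kind.
Vitali's covering theorem \cite[Theorem 2.2]{Ma} selects a disjoint sequence $\ov D_1,\ov D_2,\dots$ of them which covers almost all of $G$.

Let $R_j$ be the radius of $D_j$ and $b_j=\min_{\ov D_j}\abs{B}$.
For any $c,C>0$ we have $\lambda(t)\ge Ce^{-ct}$ once $t$ is large.
For each $m$, \eqref{bracket:eq} and Proposition \ref{disc:prop} with $r=\theta R_j$ thus give
\[
\liminf_{t\to\infty}\frac1t\,\cf_{\Omega,tA}(\lambda(t))
\ge\sum_{j=1}^m\tfrac12\,b_j\theta^2R_j^2
\ge\theta^3\sum_{j=1}^m\Phi_{D_j}(\abs{B}).
\]
As $m\to\infty$ the last sum tends to $\Phi_G(\abs{B})=\Phi_\Omega(\abs{B})$. Now let $\theta\to1$.
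\end{proof}

\subsection{Polynomial test functions}

\begin{proof}[Proof of Proposition \ref{disc:prop}]
We may assume $D=\disc_R$ and $B\ge b$ on $D$.
Subtracting from $\phi_D$ the harmonic extension of its boundary values, we obtain $\phi\in C^1(D)\cap C(\ov D)$ with $\Delta\phi=B$ in $D$ and $\phi=0$ on $\partial D$.
By Lemma \ref{gauge:lem} we may take $A=(-\nabla_2\phi,\nabla_1\phi)$.

The function $\phi+b(R^2-\abs{z}^2)/4$ is subharmonic and vanishes on $\partial D$, so it is non-positive by the maximum principle. In particular
\begin{equation}
\label{maxpr:eq}
e^{-2t\phi}\ge e^{tb(R^2-r^2)/2}\quad\text{on $\disc_r$.}
\end{equation}

Let $X_t$ be the space of polynomials $f(z)=\sum_ka_kz^k$ of degree at most $tbr^2/2$; then $\dim X_t\ge tbr^2/2$.
Since $\int_{\disc_s}\abs{f}^2=\pi\sum_k\abs{a_k}^2s^{2k+2}/(k+1)$, a termwise comparison gives the $L^2$ form of Bernstein's growth inequality,
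\begin{equation}
\label{growth:eq}
\int_{\disc_R}\abs{f}^2\le\Bigl(\frac Rr\Bigr)^{tbr^2+2}\int_{\disc_r}\abs{f}^2,
\quad f\in X_t.
\end{equation}
The exponential rate in \eqref{maxpr:eq} exceeds that in \eqref{growth:eq} by
\[
\kappa=\frac{b}2(R^2-r^2)-br^2\log\frac Rr
=\frac{br^2}2\Bigl(\frac{R^2}{r^2}-1-\log\frac{R^2}{r^2}\Bigr),
\]
and $\kappa>0$ because $\log s<s-1$ for $s>1$.

Since $\phi$ vanishes on $\partial D$, the set $\ov{\disc}_r\cup\{\phi\le-\kappa/4\}$ is a compact subset of $D$.
Fix a real $\chi\in C^\infty_0(D)$ which equals $1$ on a neighbourhood of it; then $e^{-2t\phi}\le e^{\kappa t/2}$ wherever $\nabla\chi\neq0$.
For $f\in X_t$ put
\[
u=(\chi fe^{-t\phi},\,0)\in C^1_0(D,\C^2)\subset\Dom(\pf_{D,tA}).
\]
We have $\abs{2\ov\partial(\chi f)}=\abs{\nabla\chi}\,\abs{f}$, so \eqref{AC:eq} and \eqref{maxpr:eq} give
\begin{align*}
\pf_{D,tA}(u)&=\int_D\abs{\nabla\chi}^2\abs{f}^2e^{-2t\phi}
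\le\norm{\nabla\chi}_\infty^2\,e^{\kappa t/2}\int_{\disc_R}\abs{f}^2,\\
\norm{u}^2&=\int_D\chi^2\abs{f}^2e^{-2t\phi}
\ge e^{tb(R^2-r^2)/2}\int_{\disc_r}\abs{f}^2.
\end{align*}
Combining these with \eqref{growth:eq} we get
\[
\pf_{D,tA}(u)\le(R/r)^2\,\norm{\nabla\chi}_\infty^2\,e^{-\kappa t/2}\,\norm{u}^2.
\]
The map $f\mapsto u$ is linear and injective, so the variational principle gives the result with $c=\kappa/2$ and $C=(R/r)^2\norm{\nabla\chi}_\infty^2$.
\end{proof}

This completes the proof of Theorem \ref{lower:thm}.

\section{The Upper Bound}
\label{upper:sec}

To prove Theorem \ref{upper:thm} we combine a sharp bound on discs in $G$ with a rough bound on the rest of $\Omega$.
Both use the Lichnerowicz identity
\begin{equation}
\label{Lich:eq}
\norm{P_{tA,\pm}v}^2=\norm{P_{tA,1}v}^2+\norm{P_{tA,2}v}^2\mp t\int B\abs{v}^2,
\quad v\in C^\infty_0.
\end{equation}
It holds whenever $A\in L^2_\loc$ and $B\in L^1_\loc$, since expanding the square produces the cross term $\mp t\int(A_1\nabla_2-A_2\nabla_1)\abs{v}^2$.

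\subsection{Fields of one sign on a disc}

The next result combines the Aharonov--Casher count of zero modes \cite{AC} with H\"ormander's duality argument \cite{Ho}.

\begin{prop}
\label{discup:prop}
Let $D$ be an open disc with $\ov D\subset G$ and let $b=\min_{\ov D}\abs{B}$.
If $t>0$ and $\lambda<2tb$ then $\cf_{D,tA}(\lambda)\le t\,\Phi_D(\abs{B})$.
\end{prop}

\begin{proof}
Assume $B\ge b$ on $D$ and write $\Phi=\Phi_D(\abs{B})$.
By Lemma \ref{gauge:lem} we may take $A=(-\nabla_2\phi_D,\nabla_1\phi_D)$. This potential is defined on all of $\R^2$, where its field is $B1_D$.
Put $P_\pm=P_{tA,\pm}$. Subtracting the two cases of \eqref{Lich:eq} gives
\begin{equation}
\label{gap:eq}
\norm{P_-g}^2\ge2tb\int_D\abs{g}^2,\quad g\in C^\infty_0(\R^2).
\end{equation}
Let $Z$ be the orthogonal complement of $P_-C^\infty_0(\R^2)$ in $L^2(\R^2)$.
If $w\in Z$ then $P_+w=0$ weakly, so $f=we^{t\phi_D}$ is entire by \eqref{AC:eq} and Weyl's lemma.
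Now $\phi_D=\Phi\log\abs{z}+O(1)$ at infinity by \eqref{logpot:eq}, so $\int_{\abs{z}>1}\abs{f}^2\abs{z}^{-2t\Phi}<\infty$.
Hence the Taylor series of $f$ contains only powers $z^k$ with $k+1<t\Phi$, and $\dim Z\le t\Phi$.

Let $u\in\Dom(\pf_{D,tA})$, extended by zero, and suppose $u_+\perp Z$. For $g\in C^\infty_0(\R^2)$, \eqref{gap:eq} gives
\[
\abs{\ipd{u_+}{P_-g}}=\abs{\ipd{P_+u_+}{g}}\le(2tb)^{-1/2}\norm{P_+u_+}\,\norm{P_-g}.
\]
As $u_+\perp Z$ we can let $P_-g$ tend to $u_+$, which yields $\norm{P_+u_+}^2\ge2tb\norm{u_+}^2$.
Also $\norm{P_-u_-}^2\ge2tb\norm{u_-}^2$ by \eqref{gap:eq} and closure.
Thus $\pf_{D,tA}(u)\ge2tb\norm{u}^2$ on a subspace of codimension at most $t\Phi$.
\end{proof}

\subsection{An a priori bound}

Eigenvalue bounds in terms of $L\log L$ go back to Solomyak \cite{So} (see also \cite{FL}), and Elton uses one for the same purpose as we do.
The version below is proved by splitting into low and high energies, in the manner of Cwikel \cite{Cw}, Rumin \cite{Ru} and Frank \cite{Fr}.

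\begin{prop}
\label{apriori:prop}
Let $U\subseteq\Omega$ be open, let $\epsilon,t>0$ and set $V=3+\abs{B}/\epsilon$. Then
\[
\cf_{U,tA}(\epsilon t)\le8\epsilon t\int_UV\log_2(16V).
\]
\end{prop}

\begin{proof}
Let $H$ be the Dirichlet magnetic Schr\"odinger operator on $U$, defined by closing the form $\norm{P_{tA,1}v}^2+\norm{P_{tA,2}v}^2$ on $C^\infty_0(U)$; it acts on spinors componentwise.
The diamagnetic inequality (see \cite[Theorem 3.3 and Remark 3.4(i)]{HS}) gives $\abs{e^{-sH}v}\le e^{s\Delta}\abs{v}$ for $s>0$, where $e^{s\Delta}$ is the heat semigroup on $\R^2$.
Hence $\norm{e^{-sH}v}_\infty^2\le(8\pi s)^{-1}\norm{v}^2$.
If $v$ lies in the spectral subspace of $H$ for $[0,E]$, taking $s=1/E$ leads to
\begin{equation}
\label{sup:eq}
\norm{v}_\infty^2\le\frac{E}{8\pi}\norm{e^{H/E}v}^2\le\frac E2\norm{v}^2.
\end{equation}

Put $\mu=\epsilon t$ and $L=1+H/\mu$. Let $Q_k$ be the spectral projection of $L$ for $[1,2^k)$, with $Q_0=0$.
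For $v=(Q_{l+1}-Q_l)u$, \eqref{sup:eq} gives $\norm{v}_\infty^2\le2^l\mu\norm{v}^2\le\mu\norm{L^{1/2}v}^2$.
Summing over $0\le l<k$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}
\label{low:eq}
\norm{Q_ku}_\infty^2\le k\mu\norm{L^{1/2}u}^2.
\end{equation}

Let $N$ be a positive integer with $N\le\cf_{U,tA}(\mu)$. By density there is an $N$-dimensional space $X\subset C^\infty_0(U,\C^2)$ on which $\pf_{U,tA}(u)\le2\mu\norm{u}^2$.
Then $\norm{L^{1/2}u}^2\le\int_UV\abs{u}^2$ on $X$ by \eqref{Lich:eq}.
Choose a basis $u_1,\dots,u_N$ of $X$ for which the $L^{1/2}u_j$ are orthonormal.
By \eqref{low:eq}, for almost every $x$ the $2\times N$ matrix with columns $Q_ku_j(x)$ has operator norm at most $(k\mu)^{1/2}$, so $\sum_j\abs{Q_ku_j(x)}^2\le2k\mu$.

The sets $S_k=\{x\in U:2^{k-4}\le V(x)<2^{k-3}\}$, $k\ge5$, partition $U$.
Writing $u_j=Q_ku_j+(1-Q_k)u_j$ on $S_k$ we obtain
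\[
N\le\sum_j\int_UV\abs{u_j}^2
\le4\mu\sum_kk\int_{S_k}V+\frac14\sum_j\sum_k2^k\norm{(1-Q_k)u_j}^2.
\]
Summing a geometric series gives $\sum_k2^k(1-Q_k)\le2L$, so the final term is at most $N/2$.
Since $k\le\log_2(16V)$ on $S_k$, the stated bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{upper:thm}}

Fix $\epsilon>0$ and let $F=V\log_2(16V)$ with $V$ as above. Then $F\in L^1(\Omega)$, and $F<17$ wherever $B=0$.
By Vitali's theorem there are disjoint open discs $D_1,\dots,D_m$ with closures in $G$, and compact sets $K_j\subset D_j$, such that the open set $D_0=\Omega\setminus\bigcup_{j=1}^mK_j$ satisfies $\int_{D_0\cap G}F\le\abs{\Omega}$.
Hence $\int_{D_0}F\le18\abs{\Omega}$.
Choose $\delta\in(0,\epsilon]$ with $\abs{B}\ge\delta$ on $D_1,\dots,D_m$.
Propositions \ref{discup:prop} and \ref{apriori:prop} give
\begin{equation}
\label{sum:eq}
\sum_{j=0}^m\cf_{D_j,tA}(\delta t)\le t\,\Phi_\Omega(\abs{B})+144\,\epsilon t\,\abs{\Omega}.
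\end{equation}

For $j\ge1$ choose $\chi_j\in C^\infty_0(D_j,[0,1])$ equal to $1$ near $K_j$, and put $\chi_0=1-\sum_{j=1}^m\chi_j$.
For $0\le j\le m$, multiplication by $\chi_j$ maps $\Dom(\pf_{\Omega,tA})$ into $\Dom(\pf_{D_j,tA})$ with
\[
\pf_{D_j,tA}(\chi_ju)\le2\pf_{\Omega,tA}(u)+M\norm{u}^2,
\quad M=2\max_j\norm{\nabla\chi_j}_\infty^2;
\]
this holds on $C^\infty_0(\Omega,\C^2)$ by the product rule, and extends by closure.

Suppose $\cf_{\Omega,tA}(\lambda(t))$ exceeds the left hand side of \eqref{sum:eq}.
By counting dimensions we find a unit vector $u$ with $\pf_{\Omega,tA}(u)\le\lambda(t)$ such that each $\chi_ju$ is orthogonal to the spectral subspace of $\mathcal P_{D_j,tA}$ for $[0,\delta t]$.
Then $\delta t\norm{\chi_ju}^2\le2\lambda(t)+M$ for every $j$, so
\[
1\le\sum_{j=0}^m\norm{\chi_ju}\le(m+1)\Bigl(\frac{2\lambda(t)+M}{\delta t}\Bigr)^{1/2}.
\]
As $m$, $M$ and $\delta$ do not depend on $t$, while $\lambda(t)=o(t)$, this is impossible for large $t$. Therefore
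\[
\limsup_{t\to\infty}\frac1t\,\cf_{\Omega,tA}(\lambda(t))\le\Phi_\Omega(\abs{B})+144\,\epsilon\,\abs{\Omega},
\]
and letting $\epsilon\to0$ proves Theorem \ref{upper:thm}.\qed

\end{document}
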